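\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}

\title[On the reflection of concentration profiles]
{On the reflection of concentration profiles in the 2D critical wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the bounded energy sequences of solutions of the
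two-dimensional Klein-Gordon equation with Trudinger-Moser
nonlinearity, without symmetry and without restriction on the size of
the energy. Up to a remainder which tends to zero in the Orlicz space,
uniformly on bounded time intervals, such a sequence is the sum of its
weak limit and of an explicit function of the free waves with the same
data: every concentration profile of the free waves is replaced by its
Skorokhod reflection between the two branches of a parabola. We also
determine the threshold for linearizability at every energy, and show
that nonlinear effects are created at finitely many points only. At the
critical energy every sequence turns out to be linearizable, which
settles a question of Bahouri, Majdoub and Masmoudi.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{High frequency approximation of critical wave equations}

A sequence of solutions of a critical wave equation may oscillate or
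concentrate while its energy stays bounded, and one would like to know
how the nonlinearity acts on these effects. For
$$\square u+u^5=0\quad\mbox{in}\quad\R\times\R^3$$
the answer is known. P.~G\'erard \cite{Ge} proved that solutions whose
data tend weakly to zero behave like the corresponding free waves if and
only if the latter tend to zero in $L^\infty_tL^6_x$. H.~Bahouri and
P.~G\'erard \cite{BG} then treated the general case: one decomposes the
free waves into profiles, and replaces each linear profile by a nonlinear
one. This theorem is one of the bases of the method of Kenig and Merle
\cite{KM}.

Our aim is to obtain the corresponding description in two space
dimensions. There the critical equation has no scaling invariance, a
single concentration involves an unbounded number of dyadic scales, and
the flow is unstable at large energies.

\subsection{The critical 2D Klein-Gordon equation}

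Let $\cL$ be the Orlicz space on $\R^2$ with norm
$$
\|w\|_{\cL}=\inf\Big\{\lambda>0;\ \int\big(\e^{w^2/\lambda^2}-1\big)\,dx\leq\kappa\Big\},
\qquad
\kappa=\sup_{\|w\|_{H^1}\leq1}\int\big(\e^{4\pi w^2}-1\big)\,dx.
$$
The constant $\kappa$ is finite by the Trudinger-Moser inequality
\cite{Mo,Ruf}, so that $\sqrt{4\pi}\,\|w\|_{\cL}\leq\|w\|_{H^1}$. The
wave equation attached to this embedding is
\begin{equation}\label{NLKG}
\square u+u+f(u)=0,\qquad f(u)=u\big(\e^{4\pi u^2}-1\big).
\end{equation}
By a \emph{solution} on $[0,T]$ we mean a real valued distributional
solution in $C([0,T];H^1)\cap C^1([0,T];L^2)$. It conserves the energy
$$
E(u)=\|\partial_tu\|_{L^2}^2+\|\nabla u\|_{L^2}^2+\frac1{4\pi}\big\|\e^{4\pi u^2}-1\big\|_{L^1}.
$$
\emph{Free waves} are the solutions of $\square v+v=0$. They conserve
$$
E_c(w,t)=\|\partial_tw(t)\|_{L^2}^2+\|w(t)\|_{H^1}^2,
$$
and we note that $E_c(u,t)\leq E(u)$.

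The regimes $E<1$, $E=1$ and $E>1$ are called subcritical, critical and
supercritical. After the small data theory of \cite{NO}, global
well-posedness for $E\leq1$ was proved in \cite{IMM1}; see \cite{IMMN}
for scattering. In the supercritical regime the flow is not uniformly
continuous in the energy norm \cite{IMM2}. Nevertheless M.~Struwe
\cite{St1,St2} proved that smooth data of any size give global smooth
solutions; see also \cite{SS}.

Sequences of solutions of \eqref{NLKG} were first studied by H.~Bahouri,
M.~Majdoub and N.~Masmoudi \cite{BMM}. They considered solutions $u_n$
with $E(u_n)\leq1$, whose data are supported in a fixed ball and tend
weakly to zero, and the free waves $v_n$ with the same data. They proved
that $u_n-v_n\to0$ in energy on $[0,T]$ if $\limsup E(u_n)<1$. When
$\limsup E(u_n)=1$ they reached the same conclusion under the condition
\begin{equation}\label{BMMcond}
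\limsup_{n\to\infty}\|v_n\|_{L^\infty([0,T];\cL)}<\frac1{\sqrt{4\pi}},
\end{equation}
and left open whether \eqref{BMMcond} is necessary. Variants for other
nonlinearities are in \cite{BZ,DM}. To our knowledge, no description was
available of a sequence on which the nonlinearity does act.

\subsection{Scales, cores and profiles}

The lack of compactness of the embedding $H^1\hookrightarrow\cL$ is
modelled on the example of Moser and Lions \cite{Mo,Lions},
$$
m_\alpha(x)=\sqrt{\frac\alpha{2\pi}}\;{\mathbf L}\Big(\frac{-\log|x|}\alpha\Big),
\qquad{\mathbf L}(s)=\min(s_+,1),\qquad\alpha\to\infty.
$$
It was described in \cite{BMM} for radial sequences and in
\cite{BMM2,AT} in general, by means of functions of the same form in
which ${\mathbf L}$ is replaced by an element of
$$
\cP=\big\{\psi\in H^1_{loc}(\R);\ \psi'\in L^2(\R),\ \psi=0\ \mbox{on}\ ]-\infty,0]\big\}.
$$
By the Cauchy-Schwarz inequality, every $\psi\in\cP$ satisfies
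\begin{equation}\label{small-o}
[\psi]:=\sup_{s>0}\frac{|\psi(s)|}{\sqrt s}\leq\|\psi'\|_{L^2},\qquad
\lim_{s\to0}\frac{\psi(s)}{\sqrt s}=\lim_{s\to\infty}\frac{\psi(s)}{\sqrt s}=0.
\end{equation}
We shall read profiles on circular means. For $w\in H^1(\R^2)$,
$x\in\R^2$ and $\tau\geq0$, let $\ov w(x,\tau)$ be the mean of $w$ on the
circle of center $x$ and radius $\e^{-\tau}$. If $w$ also depends on time
we write $\ov w(t,x,\tau)$.

\begin{defi}
A scale is a sequence of positive numbers $\alpha_n\to\infty$, and a core
is a sequence of points $x_n\in\R^2$. A bounded sequence $(w_n)$ of
$H^1(\R^2)$ has the profile $\psi\in\cP$ at this core and this scale if
$$
\sqrt{\frac{2\pi}{\alpha_n}}\;\ov{w_n}(x_n,\alpha_ns)\longrightarrow\psi(s)
\quad\mbox{locally uniformly for}\ s\geq0.
$$
\end{defi}

For any core and any scale, some subsequence has a profile, and
$\|\psi'\|_{L^2}\leq\liminf\|\nabla w_n\|_{L^2}$ along it; see
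\eqref{m1} below.

\subsection{Fundamental remark}

A bound on $\int(\e^{4\pi u_n^2}-1)$ forces every profile $\Psi$ of $u_n$
to satisfy $|\Psi(s)|\leq\sqrt s$. Free waves of large energy obey no such
constraint. The nonlinearity must therefore act as an obstacle in the
plane of the variables $(s,\Psi)$, and the least it can do is to push the
profile back when it touches the obstacle. This is the classical
reflection problem of Skorokhod \cite{Sk}, or sweeping process of Moreau
\cite{Mor}; see \cite{BKR} for moving intervals. We need the following
form of it, which is proved in Appendix A.

\begin{prop}\label{Gamma}
For every $\psi\in\cP$ there is a unique $\Psi\in\cP$, denoted by
$\Gamma\psi$, such that\\
{\rm(i)} $|\Psi(s)|\leq\sqrt s$ for all $s\geq0$;\\
{\rm(ii)} $k=\psi-\Psi$ is nondecreasing on every interval of
$]0,\infty[$ on which $\Psi(s)>-\sqrt s$, and nonincreasing on every
interval on which $\Psi(s)<\sqrt s$.\\
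Moreover the following properties hold.\\
{\bf a)} $|\Psi'|+|k'|=|\psi'|$ a.e., and $k$ is constant for large $s$.\\
{\bf b)} $\sup_{[0,S]}|k_1-k_2|\leq\sup_{[0,S]}|\psi_1-\psi_2|$ for
$k_i=\psi_i-\Gamma\psi_i$ and $S>0$.\\
{\bf c)} $\Gamma$ commutes with the dilations
$\psi\mapsto\lambda^{-1/2}\psi(\lambda\,\cdot)$.\\
{\bf d)} $\Gamma\psi=\psi$ if and only if $[\psi]\leq1$, and
$[\Gamma\psi]=\min([\psi],1)$.
\end{prop}

For instance, if $a>1$,
$$
\Gamma(a{\mathbf L})(s)=\left\{
\begin{array}{cll}
as&\mbox{if}&0\leq s\leq a^{-2},\\
\sqrt s&\mbox{if}&a^{-2}\leq s\leq1,\\
1&\mbox{if}&s\geq1.
\end{array}\right.
$$
We make $\Gamma$ act on functions by reflecting, at each point, the path
formed by their circular means.

\begin{defi}
For $w\in H^1(\R^2)$ and $x\in\R^2$, let $\psi_x\in\cP$ be given by
$\psi_x(\tau)=\sqrt{2\pi}\,(\ov w(x,\tau)-\ov w(x,0))$ for $\tau\geq0$,
and let $k_x=\psi_x-\Gamma\psi_x$. We set
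$$
\cR w(x)=w(x)-\frac1{\sqrt{2\pi}}\,k_x(\infty).
$$
\end{defi}

Note that $\cR w=w$ whenever $\|\nabla w\|_{L^2}\leq1$.

\subsection{Statement of the results}

Fix $T>0$. We consider sequences of solutions $u_n$ of \eqref{NLKG} on
$[0,T]$ such that
\begin{equation}\label{H}
\left\{
\begin{array}{l}
\sup_nE(u_n)<\infty,\\
\mbox{the data $(u_n,\partial_tu_n)(0)$ are supported in a fixed ball},\\
(u_n,\partial_tu_n)(0)\rightharpoonup(\varphi^0,\varphi^1)\quad\mbox{in}\ H^1\times L^2.
\end{array}\right.
\end{equation}
We denote by $v_n$ the free wave with the same data as $u_n$, and by $v$
the free wave with data $(\varphi^0,\varphi^1)$. Our main result is the
following asymptotic formula.

\begin{thm}\label{main}
Under \eqref{H}, the sequence $(u_n)$ converges weakly to the unique
solution $u$ of \eqref{NLKG} with data $(\varphi^0,\varphi^1)$, and
\begin{equation}\label{decomp}
u_n(t)=u(t)+\cR\big(v_n(t)-v(t)\big)+{\rm r}_n(t),\qquad
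\sup_{0\leq t\leq T}\|{\rm r}_n(t)\|_{\cL}\longrightarrow0.
\end{equation}
\end{thm}

It rests on a law for profiles, which needs no assumption on supports.

\begin{thm}\label{law}
Let $(u_n)$ be solutions on $[0,T]$ with $\sup_nE(u_n)<\infty$, and let
$t_n\in[0,T]$. If $v_n(t_n)$ has the profile $\psi$ at some core and some
scale, then $u_n(t_n)$ has the profile $\Gamma\psi$ at the same core and
the same scale.
\end{thm}

\begin{cor}\label{cor}
Assume \eqref{H}, and write $L^\infty\cL$ for $L^\infty([0,T];\cL)$.\\
{\bf a)} We have
$$
\limsup_{n\to\infty}\|u_n-u\|_{L^\infty\cL}=
\min\Big(\limsup_{n\to\infty}\|v_n-v\|_{L^\infty\cL},\ \frac1{\sqrt{4\pi}}\Big).
$$
{\bf b)} If $(\tilde u_n)$ also satisfies \eqref{H} and
$v_n-\tilde v_n\to0$ in $L^\infty\cL$, then $u_n-\tilde u_n\to0$ in
$L^\infty\cL$.\\
{\bf c)} Suppose that the data are radial and tend weakly to zero. Let
$t_n\in[0,T]$, and let
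$$
v_n(t_n,x)=\sum_{j=1}^\ell\sqrt{\frac{\alpha_n^{(j)}}{2\pi}}\;
\psi^{(j)}\Big(\frac{-\log|x|}{\alpha_n^{(j)}}\Big)+{\rm r}_n^{(\ell)}(x),
\quad\lim_{\ell\to\infty}\limsup_{n\to\infty}\|{\rm r}_n^{(\ell)}\|_{\cL}=0,
$$
be a decomposition as in \cite{BMM}: $\psi^{(j)}\in\cP$ and the scales are
orthogonal, that is $|\log(\alpha_n^{(i)}/\alpha_n^{(j)})|\to\infty$ for
$i\neq j$. Then $u_n(t_n)$ has such a decomposition with the same scales
and with the profiles $\Gamma\psi^{(j)}$.
\end{cor}

\begin{rems}\quad\\
{\bf a)} Formula \eqref{decomp} involves the free wave at the same time
$t$ only. Nonlinear events which took place earlier leave no other trace
in the Orlicz norm.\\
{\bf b)} By Corollary \ref{cor}~b), for data of bounded energy supported
in a fixed ball, the flow is uniformly continuous from the energy norm to
$L^\infty\cL$, however large the bound on the energy.\\
{\bf c)} For smooth data the solutions $u_n$ are provided by \cite{St2}.
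Theorem \ref{main}, applied to smooth approximations of a fixed datum,
shows that any compactly supported data in $H^1\times L^2$ are allowed as
well.
\end{rems}

We now turn to the energy norm. Extending the terminology of
\cite{Ge,BMM} to nonzero weak limits, we say that $(u_n)$ is
\emph{linearizable} on $[0,T]$ if
$$
w_n:=u_n-u-(v_n-v)\quad\mbox{satisfies}\quad\sup_{0\leq t\leq T}E_c(w_n,t)\longrightarrow0.
$$

\begin{thm}\label{lin}
Assume \eqref{H} and set
$L=\sqrt{4\pi}\,\limsup_{n\to\infty}\|v_n-v\|_{L^\infty\cL}$.\\
{\bf a)} If $L<1$, then $(u_n)$ is linearizable.\\
{\bf b)} If $L>1$, it is not, and
$\limsup_n\sup_tE_c(w_n,t)\geq(L-1)^2$.\\
{\bf c)} If $\limsup_nE(u_n)\leq1$, then $(u_n)$ is always linearizable.\\
{\bf d)} Both behaviors occur when $L=1$. Among sequences with $u=0$ and
$L=1$ there is a linearizable one with $E(u_n)<1$, and, for every
$\eta>0$, a non linearizable one with $E(u_n)\to1+\eta$.
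\end{thm}

\begin{thm}\label{points}
Assume \eqref{H}. Up to a subsequence extraction, there are points
$(t^j,x^j)\in[0,T]\times\R^2$, $1\leq j\leq J$, which depend only on the
free waves, such that $0\leq J\leq\limsup_nE(u_n)$ and\\
{\bf a)} $f(u_n)\to f(u)$ in $L^1_tL^2_x$ outside any neighborhood of
these points;\\
{\bf b)} for every compact set $A\subset[0,T]\times\R^2$ which meets none
of the cones $\{t-t^j=|x-x^j|\}$,
$$
\sup_{0\leq t\leq T}\int{\bf 1}_A\,\big(|\nabla_{t,x}w_n|^2+w_n^2\big)\,dx\longrightarrow0.
$$
\end{thm}

\begin{rems}\quad\\
{\bf a)} Parts c) and d) of Theorem \ref{lin} answer the question of
\cite{BMM} in the negative: Condition \eqref{BMMcond} is not necessary,
and can be dropped altogether. The energy level $1$ in c) is optimal.\\
{\bf b)} The two sequences in d) can be chosen so that the difference of
their data tends to zero in $H^1\times L^2$. This is the instability found
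in \cite{IMM2}. It shows that Corollary \ref{cor}~b) is false in the
energy norm, and that in this norm $u_n$ is not determined by the profiles
of $v_n$. We do not compute the waves emitted along the cones of Theorem
\ref{points}, and all our results concern bounded time intervals.
\end{rems}

\subsection{Structure of the paper}

Section \ref{tools} collects the technical tools. Theorem \ref{law} is
proved in Section \ref{refl}. We represent $\psi-\Psi$ as the integral of
the nonlinearity against the fundamental solution, over a backward light
cone. We first show that what happens at a distance $a$ from the vertex
has no influence on means at scales much smaller than $a$. The variable
$s$ of the profile thus plays the role of a time. Next, at all but
finitely many values of $s$, the solution is so close to its mean on the
section of the cone that the nonlinearity either is negligible or has the
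sign of this mean. This second step adapts the main idea of Struwe
\cite{St2}. Positivity of the fundamental solution then gives the
reflection law. Theorem \ref{main} and Corollary \ref{cor} are proved in
Section \ref{asym}, and Theorems \ref{lin} and \ref{points} in Section
\ref{qual}. Two elementary proofs are postponed to the appendix.

We write $A\lesssim B$ for $A\leq CB$. Constants may depend on $T$ and on
a bound $E_0$ for the energy. Subsequences are not relabeled, and $D_b$ is
the disc of center $0$ and radius $b$.

\section{Technical tools}\label{tools}

\subsection{Circular means}

Let $w\in H^1(\R^2)$. The Cauchy-Schwarz inequality on circles and the
trace theorem give
\begin{equation}\label{m1}
2\pi\int_0^\infty|\partial_\tau\ov w(x,\tau)|^2\,d\tau\leq\|\nabla w\|_{L^2}^2,
\qquad|\ov w(x,0)|\lesssim\|w\|_{H^1}.
\end{equation}
By Minkowski's inequality, $\|\ov w(\cdot,\tau)\|_{L^2}\leq\|w\|_{L^2}$ and
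\begin{equation}\label{m2}
\|\partial_\tau\ov w(\cdot,\tau)\|_{L^2}\leq\e^{-\tau}\|\nabla w\|_{L^2},\qquad
\|w-\ov w(\cdot,\tau)\|_{L^2}\leq\e^{-\tau}\|\nabla w\|_{L^2}.
\end{equation}
If $\chi$ is a probability density supported in $B(x,\e^{-\tau})$ and
bounded by a fixed multiple of $\e^{2\tau}$, the Poincar\'e and trace
inequalities give
\begin{equation}\label{m3}
\Big|\int w\chi-\ov w(x,\tau)\Big|\lesssim\|\nabla w\|_{L^2},\quad\mbox{hence}\quad
|\ov w(x,\tau)|\lesssim\|\nabla w\|_{L^2}+\e^{\tau}\|w\|_{L^2}.
\end{equation}
Combining this with Jensen's inequality on $B(x,\e^{-\tau})$, we get
\begin{equation}\label{m4}
\int\big(\e^{w^2/\lambda^2}-1\big)\leq A\quad\Longrightarrow\quad
|\ov w(x,\tau)|\leq\lambda\sqrt{2\tau}+C(A,\lambda)+C\|\nabla w\|_{L^2}.
\end{equation}
Profiles depend linearly on the sequence. They vanish if it is bounded in
$L^\infty$, and therefore, by density and \eqref{m1}, if it stays in a
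compact subset of $H^1$.

\subsection{Orlicz norm and profiles}

\begin{lem}\label{level}
Let $B$ be a disc, $0<\theta<\theta_1$, and suppose that
\begin{equation}\label{lev}
\Big|\Big\{x\in B;\ |h(x)|>\theta\sqrt{\tau/2\pi}+1\Big\}\Big|\leq A\,\e^{-2\tau}
\quad\mbox{for all}\ \tau\geq j.
\end{equation}
Then $\int_B\e^{4\pi h^2/\theta_1^2}\leq C(|B|,A,j,\theta,\theta_1)$. If
functions $h_n$ supported in $B$ satisfy \eqref{lev} uniformly and tend to
zero in $L^2$, then $\limsup\|h_n\|_{\cL}\leq\theta/\sqrt{4\pi}$.
\end{lem}

\begin{proof}
The set where $|h|$ lies between the levels corresponding to $\tau$ and
$\tau+1$ contributes at most
$A\exp(2\tau\theta^2/\theta_1^2+C\sqrt\tau-2\tau)$, which is summable over
$\tau=j,j+1,\dots$ Applying this with an intermediate value between
$\theta$ and $\theta_1$, we see that $\e^{4\pi h_n^2/\theta_1^2}-1$ is
equi-integrable. It tends to zero in measure, hence in $L^1$.
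\end{proof}

By \eqref{m2} and Tchebychev's inequality, \eqref{lev} holds with
$A=\|\nabla h\|_{L^2}^2$ as soon as $h\in H^1$ and
\begin{equation}\label{below}
\sqrt{2\pi/\tau}\;|\ov h(x,\tau)|\leq\theta\quad\mbox{for}\ x\in B,\ \tau\geq j.
\end{equation}
For functions $h_n(t)$ bounded in $H^1$ uniformly in $n$ and $t$, and for
$A\subset[0,T]\times\R^2$, we set
$$
\Lambda(h_n;A)=\lim_{j\to\infty}\sup\Big\{\sqrt{2\pi/\tau}\;|\ov{h_n}(t,x,\tau)|;\
n\geq j,\ \tau\geq j,\ (t,x)\in A\Big\},
$$
and we omit $A$ when it is the whole strip. This is the largest value of
$[\psi]$ among the profiles $\psi$ of subsequences of $h_n(t_n)$ at cores
$x_n$ with $(t_n,x_n)\in A$. Lemma \ref{level} and \eqref{m4} yield the
following version of the formula of \cite{BMM,BMM2} for the Orlicz norm.

\begin{lem}\label{norm}
If the functions $h_n(t)$ are supported in a fixed disc and
$\sup_t\|h_n(t)\|_{L^2}\to0$, then
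$\sqrt{4\pi}\,\limsup_n\sup_t\|h_n(t)\|_{\cL}=\Lambda(h_n)$.
\end{lem}

\subsection{Energy flux and linear estimates}

It is convenient to write \eqref{NLKG} as
$$
\square u+g(u)=0,\qquad g(u)=u\,\e^{4\pi u^2}=G'(u),\qquad
G(u)=\frac{\e^{4\pi u^2}-1}{8\pi}.
$$
The values of a solution form a compact subset of $H^1$. By the
Trudinger-Moser inequality, $\e^{pu^2}-1$ is then bounded in $L^1_x$ for
every $p$. In particular $g(u)\in L^\infty_tL^2_x$ and
$f'(u)\in L^\infty_tL^4_x$. The second fact gives uniqueness, by the
energy estimate and Gronwall's lemma. The first one allows us to
approximate $u$ in energy by smooth solutions of linear wave equations
whose sources converge in $L^1_tL^2_x$. Since
$g(u)\nabla_{t,x}u=\nabla_{t,x}G(u)$ is integrable, this justifies the
multiplier identities below, including their terms on light cones.

Let $U$ be a solution, and put
$$
e(U)=\tfrac12|\nabla_{t,x}U|^2+G(U),\qquad
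\cE_\sigma(t)=\int_{|x|<t-\sigma}e(U)(t,x)\,dx.
$$
With $U_\sigma(x)=U(|x|+\sigma,x)$, the energy identity reads
\begin{equation}\label{flux}
\cE_\sigma(b)-\cE_\sigma(a)=\int_{a-\sigma<|x|<b-\sigma}
\Big(\frac12|\nabla U_\sigma|^2+G(U_\sigma)\Big)dx,\qquad\sigma\leq a\leq b.
\end{equation}
Its left hand side is at most $E(U)$. The radial derivative of $U_\sigma$
is $U_t+U_r$, where $r=|x|$. After time reversal, \eqref{flux} also gives
finite speed of propagation.

We shall use the energy and Strichartz estimates \cite{GV,IMM1}: for
$I=[t',t'']\subset[0,T]$,
\begin{equation}\label{stri}
\sup_IE_c(w,t)^{1/2}+\|w\|_{L^4(I;C^{1/4})}\lesssim
E_c(w,t')^{1/2}+\|\square w+w\|_{L^1(I;L^2)}.
\end{equation}
Finally, let $V_n$ solve $\square V_n=0$ with the same data as $v_n$.
Since $\square(V_n-v_n)=v_n$ is bounded in $L^\infty_tH^1$,
\begin{equation}\label{mass}
V_n-v_n\quad\mbox{is bounded in}\quad L^\infty([0,T];H^2)\subset L^\infty_{t,x}.
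\end{equation}
Thus $V_n$ and $v_n$ have the same profiles.

\section{Reflection of the profiles}\label{refl}

In this section time is reversed, so that the point of observation is the
origin and its past is the cone $|x|\leq t$.

\subsection{Influence of the remote past}

The kernel of $\sin(t|\nabla|)/|\nabla|$ is
$$
\Phi(t,x)=\frac1{2\pi}\,\frac{{\bf 1}_{|x|<t}}{\sqrt{t^2-|x|^2}}.
$$
Fix a smooth radial probability density $\chi$ supported in $D_1$. For
$0<\rho\leq1$ set $\chi_\rho=\rho^{-2}\chi(\cdot/\rho)$ and
$\Phi_\rho(t)=\Phi(t)*\chi_\rho\geq0$. In terms of $\sigma=t-|x|$, the
function $\Phi_\rho$ vanishes for $\sigma<-\rho$, and
\begin{equation}\label{k1}
\Phi_\rho\lesssim(t+\rho)^{-1/2}(|\sigma|+\rho)^{-1/2},\qquad
\|\Phi_\rho(t)\|_{L^{3/2}}\leq\|\Phi(t)\|_{L^{3/2}}=Ct^{1/3}.
\end{equation}
The pointwise bound follows from $\|\Phi(t)\|_{L^1}=t$ when $t\leq4\rho$,
and from $\Phi\lesssim t^{-1/2}\sigma^{-1/2}$ otherwise. As
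$|\nabla_x\Phi|\lesssim t^{-1/2}\sigma^{-3/2}$ inside the cone, we also
have, for $0<\rho'\leq\rho$,
\begin{equation}\label{k2}
|\Phi_\rho-\Phi_{\rho'}|\lesssim t^{-1/2}\min\big(|\sigma|^{-1/2},\ \rho\,|\sigma|^{-3/2}\big).
\end{equation}
In the next two lemmas, $U$ is a solution on $[0,t_0]$, with $t_0\leq T$
and $E(U)\leq E_0$.

\begin{lem}\label{virial}
For every $\eps\in\,]0,1[$ and $0<\rho\leq1$,
$$
\int_0^{t_0}\!\!\int\Phi_\rho\,Ug(U)\,dx\,dt\leq C_\eps\,\rho^{-\eps}.
$$
\end{lem}

\begin{proof}
We have $\square(U^2/2)=U_t^2-|\nabla U|^2-Ug(U)$, while $\Phi_\rho$
solves the wave equation with data $(0,\chi_\rho)$. Therefore
\begin{multline*}
\iint\Phi_\rho\,Ug(U)=\iint\Phi_\rho\big(U_t^2-|\nabla U|^2\big)-\frac12\int\chi_\rho\,U(0)^2\\
-\int\Big(\Phi_\rho\,UU_t-\frac12\,\partial_t\Phi_\rho\,U^2\Big)(t_0).
\end{multline*}
The second term on the right is nonpositive. The last one is
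$O(\rho^{-\eps})$. Indeed
$$
\|\Phi_\rho(t_0)\|_{H^\eps}+\|\partial_t\Phi_\rho(t_0)\|_{H^{\eps-1}}
\lesssim\|\chi_\rho\|_{H^{\eps-1}}\leq C_\eps\,\rho^{-\eps},
$$
and, with $q=2/(1+\eps)$, the functions $UU_t$ and $U^2$ are bounded in
$L^q\subset H^{-\eps}$ and $W^{1,q}\subset H^{1-\eps}$ respectively.

In the first term we use $U_t^2-|\nabla U|^2\leq(U_t+U_r)(U_t-U_r)$. By
\eqref{k1}, this term is at most a constant times
$$
\Big(\iint_{\sigma\geq-\rho}\frac{(U_t+U_r)^2}{|\sigma|+\rho}\Big)^{1/2}
\Big(\iint\frac{(U_t-U_r)^2}{t+\rho}\Big)^{1/2}\lesssim\log(2+T/\rho).
$$
Here the first integral is computed along the cones $\sigma=$ const and
bounded by \eqref{flux}, and the second one along the planes $t=$ const.
\end{proof}

\begin{lem}\label{remote}
For $\eps\in\,]0,1[$, $0<a\leq t_0$ and $0<\rho'\leq\rho\leq1$,
$$
\int_a^{t_0}\!\!\int|\Phi_\rho-\Phi_{\rho'}|\,|g(U)|\,dx\,dt\leq
C_\eps\Big(\frac\rho a\Big)^{1/4}(\rho')^{-\eps}.
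$$
\end{lem}

\begin{proof}
By \eqref{flux}, the integral of $\e^{4\pi U^2}=1+8\pi G(U)$ over each of
the cones $\sigma=$ const $\geq-1$ is bounded. Hence \eqref{k2} gives
$$
\int_a^{t_0}\!\!\int|\Phi_\rho-\Phi_{\rho'}|\,\e^{4\pi U^2}\lesssim
a^{-1/2}\int_\R\min\big(|\sigma|^{-1/2},\rho|\sigma|^{-3/2}\big)\,d\sigma
\lesssim\Big(\frac\rho a\Big)^{1/2}.
$$
Since $g(U)^2=\e^{4\pi U^2}\cdot Ug(U)$ and
$|\Phi_\rho-\Phi_{\rho'}|\leq\Phi_\rho+\Phi_{\rho'}$, we conclude by the
Cauchy-Schwarz inequality and Lemma \ref{virial}.
\end{proof}

\subsection{Cones with small flux}

The next lemma is a version, uniform with respect to the solution, of the
argument by which Struwe \cite{St2} excludes blow-up. Its two
ingredients, the dilation multiplier and an anisotropic Trudinger-Moser
inequality, come from that work. We write $\cE=\cE_0$.

\begin{lem}\label{flat}
For every $p\geq1$ there exist $N\geq2$, $\eps\in\,]0,1[$ and $C$,
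depending only on $p$ and $E_0$, with the following property. Let
$0<b\leq\eps$, and let $U$ be a solution on $[b/N,b]$ with $E(U)\leq E_0$
and $\cE(b)-\cE(b/N)\leq\eps$. If $H$ is the mean of $U(b)$ on
$\partial D_b$, then
$$
\int_{D_b}\e^{p(U(b,x)-H)^2}dx\leq C\,b^2.
$$
\end{lem}

\begin{proof}
Let $a=b/N$ and $\cF=\cE(b)-\cE(a)$. Let $c$ be the mean of
$U_0(x)=U(|x|,x)$ on the annulus $\Omega=D_b\setminus\ov{D_a}$. By
\eqref{flux} and the Poincar\'e, trace and Jensen inequalities,
\begin{equation}\label{lat}
\frac1{b^2}\int_\Omega(U_0-c)^2+\frac1b\int_{\partial\Omega}(U_0-c)^2\leq C_N\cF,
\qquad\e^{4\pi c^2}\leq1+\frac{C\cF}{b^2}.
\end{equation}
In particular $(H-c)^2\leq C_N\cF$. Set $Y=U-c$ and
\begin{align*}
P&=t\,e(U)+U_t\,x\cdot\nabla U+\tfrac12YU_t,\\
Q&=\big(tU_t+x\cdot\nabla U+\tfrac12Y\big)\nabla U
+x\big(\tfrac12U_t^2-\tfrac12|\nabla U|^2-G(U)\big).
\end{align*}
Multiplying the equation by $tU_t+x\cdot\nabla U+Y/2$, we find
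$$\partial_tP-{\rm div}\,Q=3G(U)-\tfrac12Yg(U).$$
Integration over the truncated cone gives
\begin{multline}\label{dil}
\int_{D_b}P(b)=\int_{D_a}P(a)
+\int_\Omega\Big(r(\partial_rU_0)^2+\frac12(U_0-c)\,\partial_rU_0\Big)dx\\
+\int_a^b\!\!\int_{D_t}\Big(3G(U)-\frac12Yg(U)\Big)dx\,dt.
\end{multline}
We bound the three terms on the right. Since
$\|Y(a)\|_{L^2(D_a)}^2\lesssim a^2E_0+a\int_{\partial D_a}Y(a)^2$, the
first one is at most $Ca+C_Nb\cF$, with $C$ independent of $N$. The second
one is at most $C_Nb\cF$, by \eqref{flux} and \eqref{lat}. For the third
one, put $\xi=U^2-c^2$. Then $UY\geq\xi/2$, so that
$$
3G(U)-\frac12Yg(U)\leq\Big(\frac3{8\pi}-\frac\xi4\Big)\e^{4\pi\xi}\,\e^{4\pi c^2}
\leq C\,\e^{4\pi c^2}.
$$
By \eqref{lat}, the third term is at most $C(b^3+b\cF)$.

On the left of \eqref{dil}, let $X=U_t+rU_r/b$. An integration by parts
shows that
$$
\int_{D_b}YU_t=\int_{D_b}\Big(YX+\frac{Y^2}b\Big)-\frac12\int_{\partial D_b}Y^2.
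$$
Denoting by $\vartheta$ the polar angle, we thus have
\begin{multline*}
\int_{D_b}P(b)=\int_{D_b}\Big(\frac b2X^2+\frac12YX+\frac{Y^2}{2b}\Big)
-\frac14\int_{\partial D_b}Y^2\\
+\frac b2\int_{D_b}\Big(\Big(1-\frac{r^2}{b^2}\Big)U_r^2+\frac{U_\vartheta^2}{r^2}+2G(U)\Big).
\end{multline*}
The first integrand is at least $3Y^2/(8b)$. It follows that the function
$h(y)=U(b,by)-c$ satisfies $\|\nabla h\|_{L^2(D_1)}^2\leq E_0$ and
$$
\int_{D_1}\Big(h^2+(1-r^2)h_r^2+\frac{h_\vartheta^2}{r^2}\Big)dy\leq\frac CN+C_N\cF+Cb^2.
$$
Choosing first $N$ and then $\eps$, we make the right hand side as small
as we please. Lemma \ref{aniso} in Appendix B then gives
$\int_{D_1}\e^{2ph^2}\leq C$. As $H-c$ is bounded, the lemma follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{law}]
Let $(x_n)$ be the core and $(\alpha_n)$ the scale. Up to a subsequence
extraction, $u_n(t_n)$ has a profile $\Psi$ and
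$$-\alpha_n^{-1}\log t_n\longrightarrow s_0\in[0,\infty].$$
It suffices to prove that $\Psi=\Gamma\psi$, for the limit is then
independent of the subsequence.

Property (i) of Proposition \ref{Gamma} follows from \eqref{m4} with
$\lambda=1/\sqrt{4\pi}$. Let $k=\psi-\Psi$. Since
$\|u_n(t_n)-v_n(t_n)\|_{L^2}\lesssim t_n$, \eqref{m3} shows that $k=0$ on
$[0,s_0[$. In view of the continuity of $k$ and of the symmetry
$u\mapsto-u$, it remains to prove the following claim:
\emph{$k$ is nondecreasing on every compact interval
$I\subset\,]s_0,\infty[$ on which $\Psi(s)>-\sqrt s$.}

Fix such an interval and a number $S>\max I$, and set
$$
\rho_n=\e^{-\alpha_nS},\qquad U_n(t,x)=u_n(t_n-t,x_n+x),\quad0\leq t\leq t_n.
$$

\smallskip\noindent{\bf Step 1.} We show that, for every $s\in I$,
\begin{equation}\label{force}
k(s)=\lim_{n\to\infty}\sqrt{\frac{2\pi}{\alpha_n}}
\int_{\e^{-\alpha_ns}}^{t_n}\int\Phi_{\rho_n}\,g(U_n)\,dx\,dt.
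\end{equation}
Let $W_n(t,x)=(V_n-u_n)(t_n-t,x_n+x)$. By \eqref{mass}, $W_n(0)$ has the
profile $k$ at the core $0$. Moreover $\square W_n=g(U_n)$, the data of
$W_n$ vanish at $t=t_n$, and $\nabla_{t,x}W_n$ is bounded in
$L^\infty_tL^2_x$. Put $a=\e^{-\alpha_ns}$, which is less than $t_n$ for
large $n$, and
$$
Z_n=\int_a^{t_n}\frac{\sin(t|\nabla|)}{|\nabla|}\,g(U_n(t))\,dt.
$$
By Duhamel's formula, $Z_n$ is the value at time $0$ of the solution of
the homogeneous wave equation which has the same data as $W_n$ at time
$a$. Therefore
$$
\|\nabla Z_n\|_{L^2}\lesssim1,\qquad\|Z_n-W_n(0)\|_{L^2}\lesssim a.
$$
Let $0<\delta<S-s$ and $\rho=a\,\e^{-\delta\alpha_n}$. By \eqref{m3} and
\eqref{m1},
$$
\ov{W_n}(0,0,\alpha_ns)=\ov{Z_n}(0,\alpha_ns)+O(1)
=\int Z_n\chi_\rho\,dx+O\big(1+\sqrt{\delta\alpha_n}\big).
$$
On the other hand, Lemma \ref{remote} with $\eps S<\delta/4$ gives
$$
\Big|\int Z_n(\chi_\rho-\chi_{\rho_n})\Big|
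=\Big|\int_a^{t_n}\!\!\int(\Phi_\rho-\Phi_{\rho_n})\,g(U_n)\Big|
\leq C_\eps\,\e^{(\eps S-\delta/4)\alpha_n}\longrightarrow0.
$$
The double integral in \eqref{force} equals $\int Z_n\chi_{\rho_n}$.
Letting $n\to\infty$ and then $\delta\to0$, we obtain \eqref{force}.

\smallskip\noindent{\bf Step 2.} We bound the negative part $g(U_n)_-$
of the nonlinearity. The function $\Phi_{\rho_n}(t)$ is supported in
$\ov{D_b}$, where $b=t+\rho_n$. Let $H_n(t)$ be the mean of $U_n(t)$ on
$\partial D_b$. For $t=\e^{-\alpha_ns}$ with $s\in I$ we have
$t\leq b\leq2t$ and $\|U_n(t)-U_n(0)\|_{L^2}\lesssim t$. So \eqref{m1} and
\eqref{m3} give, uniformly on $I$,
$$
H_n(t)=\ov{u_n}(t_n,x_n,\alpha_ns)+O(1)=\sqrt{\frac{\alpha_n}{2\pi}}\,\big(\Psi(s)+o(1)\big).
$$
Hence there is $\theta\in\,]0,1[$ such that
$H_n(t)\geq-\theta\sqrt{|\log t|/2\pi}$ for these $t$ and large $n$. At
the points where $U_n<0$ we then have
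$$|U_n|\leq\theta\sqrt{|\log t|/2\pi}+|U_n-H_n|.$$
Choose $\gamma>0$ with $1-\nu:=\theta^2(1+\gamma)^2<1$. Since
$|g(y)|\leq C\e^{4\pi(1+\gamma)y^2}$, we infer that
\begin{equation}\label{neg}
g(U_n)_-\leq C\,t^{-2+2\nu}\,\e^{\frac p3(U_n-H_n)^2},\qquad
p=12\pi(1+\gamma)(1+1/\gamma).
\end{equation}

\smallskip\noindent{\bf Step 3.} Let $N$ and $\eps$ be given by Lemma
\ref{flat} for this $p$. We apply that lemma to the translated solution
$U_n(\cdot-\rho_n)$, whose local energy is
$$
\cE^n(b)=\int_{D_b}e(U_n)(b-\rho_n,x)\,dx,\qquad\rho_n\leq b\leq t_n+\rho_n.
$$
The functions $s\mapsto\cE^n(\e^{-\alpha_ns})$ are nonincreasing and
uniformly bounded on $I$. By Helly's theorem, a subsequence converges
pointwise to a monotone function, which has finitely many jumps of size
at least $\eps/2$. Every other interior point of $I$ lies in an interval
$]s_1,s_2[$, with $s_1,s_2\in I$, such that
$$
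\cE^n(\e^{-\alpha_ns_1})-\cE^n(\e^{-\alpha_ns_2})\leq\eps\quad\mbox{for large}\ n.
$$
Let $s_1<s'<s''<s_2$. For large $n$ and all
$t\in[\e^{-\alpha_ns''},\e^{-\alpha_ns'}]$, we have $b\leq\eps$ and
$[b/N,b]\subset[\e^{-\alpha_ns_2},\e^{-\alpha_ns_1}]$. Thus Lemma
\ref{flat} applies, and together with \eqref{neg} and \eqref{k1} it yields
$$
\int\Phi_{\rho_n}\,g(U_n)_-\,dx\leq\|\Phi_{\rho_n}(t)\|_{L^{3/2}}\,\|g(U_n)_-\|_{L^3(D_b)}
\leq C\,t^{2\nu-1}.
$$
Since $\Phi_{\rho_n}\geq0$, we deduce from \eqref{force} that
$$
k(s'')-k(s')\geq-\lim_{n\to\infty}\frac C{\sqrt{\alpha_n}}\int_0^1t^{2\nu-1}\,dt=0.
$$
So the continuous function $k$ is nondecreasing near all but finitely many
points of $I$, and therefore on $I$. This proves the claim and the
theorem.
\end{proof}

By Proposition \ref{Gamma}~d), Theorem \ref{law} implies that for every
$A\subset[0,T]\times\R^2$,
\begin{equation}\label{Lambda}
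\Lambda(u_n;A)=\min\big(\Lambda(v_n;A),1\big).
\end{equation}

\section{The asymptotic decomposition}\label{asym}

From now on we assume \eqref{H}. By finite speed of propagation, all the
functions considered are supported in a fixed disc. By the theorems of
Rellich and Ascoli, $(u_n)$ is relatively compact in $C([0,T];L^2)$, and
$v_n\to v$ in that space. Since $v([0,T])$ is compact in $H^1$, the
sequences $v_n$ and $v_n-v$ have the same profiles.

\subsection{The weak limit}

A weak limit of $(u_n)$ need not a priori satisfy the energy inequality
with respect to its own data. We identify it by means of Theorem
\ref{law}.

\begin{prop}\label{weak}
There is a solution $u$ on $[0,T]$ with data $(\varphi^0,\varphi^1)$.
Moreover $u_n\to u$ in $C([0,T];L^2)$, while $f(u_n)\to f(u)$ and
$G(u_n)\to G(u)$ in $L^1([0,T]\times\R^2)$.
\end{prop}

\begin{proof}
Let $u$ be the limit of a subsequence in $C([0,T];L^2)$. Then $u(t)$ is
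bounded in $H^1$. As in \cite{Str}, multiplying the equation by $u_n$
shows that $\iint u_ng(u_n)$ is bounded. Hence $f(u_n)$ and $G(u_n)$ are
equi-integrable and converge in $L^1$. In particular $u$ satisfies
Duhamel's formula with data $(\varphi^0,\varphi^1)$.

We claim that
\begin{equation}\label{noprof}
\lim_{\tau\to\infty}\ \sup_{t,x}\ \tau^{-1/2}\,|\ov u(t,x,\tau)|=0.
\end{equation}
Otherwise some sequence $u(t_j)$ has a nonzero profile $\Psi$ at a core
$(x_j)$ and a scale $(\alpha_j)$. Choose $n_j$ so large that
$u_{n_j}-u$ and $v_{n_j}-v$ have norm at most $\e^{-j\alpha_j}$ in
$C([0,T];L^2)$. By \eqref{m3}, $u_{n_j}(t_j)$ has the profile $\Psi$, and
$v_{n_j}(t_j)$ has the same profile as $v(t_j)$, namely $0$. Theorem
\ref{law} gives $\Psi=\Gamma0=0$, a contradiction.

By \eqref{noprof} and Lemma \ref{level}, $\e^{pu^2}-1\in L^\infty_tL^1_x$
for every $p$. Thus $f(u)\in L^\infty_tL^2_x$, and Duhamel's formula shows
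that $u$ is a solution. By uniqueness, the whole sequence converges.
\end{proof}

In particular $u_n$ and $u_n-u$ have the same profiles.

\subsection{Proof of Theorem \ref{main}}

Let $z_n=v_n-v$, and let $\psi_{n,t,x}$ and $k_{n,t,x}$ be the functions
which enter the definition of $\cR(z_n(t))(x)$. The remainder is
$$
{\rm r}_n(t,x)=(u_n-u-z_n)(t,x)+\frac1{\sqrt{2\pi}}\,k_{n,t,x}(\infty).
$$
It is supported in a fixed disc. By \eqref{m2}, every $z\in H^1$ satisfies
$$
\int\sup_{\tau\geq0}|\ov z(x,\tau)|^2\,dx\leq\|z\|_{L^2}^2+2\|z\|_{L^2}\|\nabla z\|_{L^2}.
$$
Since $|k_{n,t,x}|\leq\sup|\psi_{n,t,x}|$ by Proposition \ref{Gamma}~b),
it follows that $\sup_t\|{\rm r}_n(t)\|_{L^2}\to0$.

Next, we introduce
$$
d_n(t,x,\tau)=(\ov{u_n}-\ov u-\ov{z_n})(t,x,\tau)+\frac1{\sqrt{2\pi}}\,k_{n,t,x}(\tau).
$$
From \eqref{m2} and $|k'_{n,t,x}|\leq|\psi'_{n,t,x}|$ we get
\begin{equation}\label{tail}
\|{\rm r}_n(t)-d_n(t,\cdot,\tau)\|_{L^2}\lesssim\e^{-\tau}.
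\end{equation}
We claim that for every $\theta>0$ there is $j$ such that
\begin{equation}\label{dn}
\sqrt{2\pi/\tau}\;|d_n(t,x,\tau)|\leq\theta\quad\mbox{for all}\ t,\ x,\ n\geq j,\ \tau\geq j.
\end{equation}
If not, this inequality fails along a subsequence at some points
$(t_n,x_n,\alpha_n)$ with $\alpha_n\to\infty$. We may assume that
$z_n(t_n)$ has a profile $\psi$ at this core and this scale. By Theorem
\ref{law}, $(u_n-u)(t_n)$ has the profile $\Gamma\psi$. Moreover
$\alpha_n^{-1/2}\psi_{n,t_n,x_n}(\alpha_n\,\cdot)\to\psi$ locally
uniformly. Hence, by Proposition \ref{Gamma}~b) and c),
$\alpha_n^{-1/2}k_{n,t_n,x_n}(\alpha_n)\to(\psi-\Gamma\psi)(1)$. Summing
up,
$$
\sqrt{2\pi/\alpha_n}\;d_n(t_n,x_n,\alpha_n)\longrightarrow
\Gamma\psi(1)-\psi(1)+(\psi-\Gamma\psi)(1)=0,
$$
which is a contradiction.

By \eqref{tail}, \eqref{dn} and Tchebychev's inequality, ${\rm r}_n(t)$
satisfies \eqref{lev} uniformly for $n\geq j$ and $t\in[0,T]$. As $\theta$
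is arbitrary, Lemma \ref{level} ends the proof.\qed

\subsection{Proof of Corollary \ref{cor}}

Part a) follows from Lemma \ref{norm} and \eqref{Lambda}.

In b), we have $v=\tilde v$, hence $u=\tilde u$ and $u_n-\tilde u_n\to0$
in $C([0,T];L^2)$. By Lemma \ref{norm}, $v_n$ and $\tilde v_n$ have the
same profiles. By Theorem \ref{law}, so do $u_n$ and $\tilde u_n$, and we
conclude by Lemma \ref{norm} again.

In c), the solutions are radial by uniqueness, and we only use the core
$0$. By \eqref{small-o}, each term of the sum tends to zero in $L^2$ and
has the profile $0$ at every scale orthogonal to its own. Let
$\eps_\ell=\sqrt{4\pi}\,\limsup_n\|{\rm r}_n^{(\ell)}\|_{\cL}$. By
\eqref{m4}, every profile $\phi$ of a subsequence of ${\rm r}_n^{(\ell)}$
satisfies $[\phi]\leq\eps_\ell$. Letting $\ell\to\infty$, we see that
$v_n(t_n)$ has the profile $\psi^{(j)}$ at the scale $(\alpha_n^{(j)})$.
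Hence $u_n(t_n)$ has the profile $\Gamma\psi^{(j)}$ at this scale.

Let $h_n$ be the remainder of order $\ell$ in the announced decomposition
of $u_n(t_n)$, and let $(\beta_n)$ be any scale. Along a subsequence, one
of two cases occurs. If $\beta_n/\alpha_n^{(j)}$ has a finite positive
limit for some $j\leq\ell$, then $h_n$ has the profile $0$ at $(\beta_n)$.
If $(\beta_n)$ is orthogonal to these $\ell$ scales, then $h_n$ has the
profile $\Gamma\phi$, where $\phi$ is the profile of ${\rm r}_n^{(\ell)}$,
and $[\Gamma\phi]\leq\eps_\ell$. Consequently, for $\theta>\eps_\ell$ we
have $|h_n(x)|\leq\theta\sqrt{|\log|x||/2\pi}$ when $n$ is large and $|x|$
is small. Being radial and bounded in $H^1$, the functions $h_n$ are
uniformly bounded away from the origin. So \eqref{lev} holds, and Lemma
\ref{level} gives $\sqrt{4\pi}\,\limsup_n\|h_n\|_{\cL}\leq\eps_\ell$.\qed

\section{Qualitative study in the energy space}\label{qual}

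Recall that $w_n=u_n-u-(v_n-v)$ has zero data and solves
\begin{equation}\label{wn}
\square w_n+w_n=f(u)-f(u_n).
\end{equation}
By Lemma \ref{norm}, the number $L$ of Theorem \ref{lin} equals
$\Lambda(v_n)$.

\subsection{Below and above the threshold}

The next lemma follows the argument of \cite{IMM1,BMM}. The difference is
that the logarithmic $L^\infty$ bound is derived from exponential
integrability, so that the size of the energy plays no role.

\begin{lem}\label{sub}
Let $R>0$, $0\leq t_1\leq t_2\leq T$ and
$$\cC=\{(t,x);\ t_1<t<t_2,\ |x-x_0|\leq R+t_2-t\}.$$
Let $U$ be a solution on $[0,T]$ with $E(U)\leq E_0$, and assume that
$\sqrt{2\pi/\tau}\,|\ov U(t,x,\tau)|\leq\theta$ for $(t,x)\in\cC$ and
$\tau\geq j$, where $0<\theta<1$. Then
$$\|{\bf 1}_{\cC}f(U)\|_{L^{1+\delta}_tL^{2+\delta}_x}\leq C,$$
where $\delta>0$ and $C$ depend only on $E_0,T,R,\theta,j$.
\end{lem}

\begin{proof}
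Choose $\delta>0$ with $(1+2\delta)\theta^2<1$, and let $B_t$ be the
section of $\cC$ at time $t$. By \eqref{below} and Lemma \ref{level},
$\int_{B_t}\e^{4\pi(1+2\delta)U^2}\leq C$. Set
$$M(t)=\|U(t)\|_{L^\infty(B_t)},\qquad N(t)=1+\|U(t)\|_{C^{1/4}(B_t)}.$$
We have $|U|\geq M-1$ at the points of $B_t$ within distance $N^{-4}$ of a
maximum point, and these form a set of measure at least $N^{-8}/C$. It
follows that $\e^{4\pi(1+\delta)M^2}\leq CN^8$. Since
$|f(U)|^{2+\delta}\leq C\e^{4\pi M^2}\e^{4\pi(1+2\delta)U^2}$ on $B_t$, we
obtain
\begin{equation}\label{fN}
\|f(U(t))\|_{L^{2+\delta}(B_t)}\leq C\,N(t)^{4/(1+\delta)}.
\end{equation}
Let $t_1\leq t'\leq t''\leq t_2$. In $\cC\cap\{t\geq t'\}$, the function
$U$ coincides with the solution of the linear Klein-Gordon equation with
the same data at $t'$ and with source $-{\bf 1}_{\cC}f(U)$. By
\eqref{stri} and \eqref{fN}, $X=\|N\|_{L^4(t',t'')}$ satisfies
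$$X\leq C+C\,(t''-t')^{\delta/(1+\delta)}X^{4/(1+\delta)}.$$
As a function of $t''$, $X$ is finite and continuous, and it vanishes at
$t'$. Hence $X\leq2C$ on intervals of a fixed small length. Summing over
such intervals, we bound $N$ in $L^4(t_1,t_2)$, and \eqref{fN} concludes
the proof.
\end{proof}

Suppose that the solutions $u_n$ satisfy the assumptions of Lemma
\ref{sub} on cones $\cC_n$, with the same $R$, $\theta$ and $j$.
Interpolating its conclusion with the $L^1$ convergence of Proposition
\ref{weak}, we get
\begin{equation}\label{cv}
\|{\bf 1}_{\cC_n}(f(u_n)-f(u))\|_{L^1_tL^2_x}\longrightarrow0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{lin} a) and b)]
If $L<1$, then $\Lambda(u_n)<1$ by \eqref{Lambda}. So \eqref{cv} holds on
a cone which contains the supports, and a) follows from \eqref{wn} and
\eqref{stri}.

If $L>1$, a subsequence of some $v_n(t_n)$ has a profile $\psi$ with
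$[\psi]=L$. Then $w_n(t_n)$ has the profile $\Gamma\psi-\psi$, and along
this subsequence
$$
\liminf_{n\to\infty}\|\nabla w_n(t_n)\|_{L^2}\geq[\psi-\Gamma\psi]\geq L-1.\qedhere
$$
\end{proof}

\subsection{Critical case}

We shall use the identity
\begin{equation}\label{dual}
\int\nabla h\cdot\nabla m_\alpha(\cdot-x)=\sqrt{\frac{2\pi}\alpha}\,
\big(\ov h(x,\alpha)-\ov h(x,0)\big),\qquad h\in H^1.
\end{equation}
Recall also that $\|\nabla m_\alpha\|_{L^2}=1$ and
$\|m_\alpha\|_{L^2}\to0$ as $\alpha\to\infty$.

\begin{proof}[Proof of Theorem \ref{lin} c)]
Suppose that, along a subsequence, $E_c(w_n,t_n')^{1/2}\geq3\eta>0$ for
some $t_n'\in[0,T]$. For $j\geq2$, let $\cT_{n,j}$ be the set of
$t\in[0,t_n']$ such that
$$
\sqrt{2\pi/\tau}\;|\ov{u_n}(t,x,\tau)|>1-1/j\quad\mbox{for some}\ x\in\R^2\ \mbox{and}\ \tau\geq j,
$$
and let $t_{n,j}=\sup(\cT_{n,j}\cup\{0\})$. For fixed $j$, \eqref{cv}
applies between the times $t_{n,j}$ and $t_n'$. By the energy estimate,
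$E_c(w_n,t_{n,j})^{1/2}\geq2\eta$ for large $n$. In particular
$t_{n,j}>0$, and by continuity $E_c(w_n,t)\geq\eta^2$ for some
$t\in\cT_{n,j}$.

A diagonal extraction now provides times $t_n$ with
\begin{equation}\label{far}
E_c(w_n,t_n)\geq\eta^2,
\end{equation}
together with a core $(x_n)$ and a scale $(\alpha_n)$ at which $u_n(t_n)$
and $v_n(t_n)$ have profiles $\Psi$ and $\psi$, with $|\Psi(1)|\geq1$.
Since $[\psi]\leq\|\psi'\|_{L^2}\leq1$, Theorem \ref{law} gives
$\Psi=\psi$. Changing signs if necessary, $\Psi(1)=\psi(1)=1$.

Let $\mu_n=(m_{\alpha_n}(\cdot-x_n),0)$. The three vectors $\mu_n$,
$(u_n,\partial_tu_n)(t_n)$ and $(v_n,\partial_tv_n)(t_n)$ have norm at
most $1+o(1)$ in $H^1\times L^2$. By \eqref{dual}, the scalar products of
$\mu_n$ with the two others tend to $1$. Hence both are equal to
$\mu_n+o(1)$, and $E_c(u_n-v_n,t_n)\to0$. Moreover $\mu_n\rightharpoonup0$,
so the data of $v$ vanish at any limit point of $(t_n)$. Thus $v=0$, hence
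$u=0$ and $w_n=u_n-v_n$. This contradicts \eqref{far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin} d)]
Take the data $(a_nm_{\alpha_n},0)$, where $(\alpha_n)$ is a scale and
$a_n\to1$. Then $u=v=0$ and $E_c(v_n,t)\to1$. As $v_n(0)$ has the profile
${\mathbf L}$, we have $L=1$.

For fixed $0<a<1$, the energy of $(am_{\alpha_n},0)$ tends to $a^2$, by
Lemma \ref{level}. So if $a_n$ increases to $1$ slowly enough, then
$E(u_n)<1$, and the sequence is linearizable by c).

Now let $a_n^2=1+c/\alpha_n$ with $c\in\R$. Then
\begin{multline*}
\int\big(\e^{4\pi a_n^2m_{\alpha_n}^2}-1\big)dx=\pi\big(\e^{2c}-\e^{-2\alpha_n}\big)\\
+2\pi\int_0^{\alpha_n}\big(\e^{2a_n^2\tau^2/\alpha_n}-1\big)\e^{-2\tau}d\tau
\longrightarrow2\pi\e^{2c},
\end{multline*}
by dominated convergence at both ends of the interval. Thus
$E(u_n)\to1+\eta$, where $\eta=\e^{2c}/2$ is any positive number. By
Proposition \ref{weak}, $\iint G(u_n)\to0$, so the mean of $E_c(u_n,t)$
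over $[0,T]$ tends to $1+\eta$. Since $E_c(v_n,t)\to1$, the sequence is
not linearizable.
\end{proof}

\subsection{Concentration points}

\begin{proof}[Proof of Theorem \ref{points}]
Let us call $(t,x)$ a \emph{focus} of $(v_n)$ if there are points
$(t_n,x_n)\to(t,x)$ and a scale $(\alpha_n)$ such that
$$\liminf_{n\to\infty}\sqrt{2\pi/\alpha_n}\;|\ov{v_n}(t_n,x_n,\alpha_n)|\geq1.$$
We first bound the number of foci. On solutions of $\square V=0$, consider
the time independent scalar product
$\langle V,V'\rangle=\int\nabla_{t,x}V\cdot\nabla_{t,x}V'\,dx$. To a focus
we attach the unit vectors
$$\zeta_n=\cos\big((\cdot-t_n)|\nabla|\big)\,m_{\alpha_n}(\cdot-x_n).$$
By \eqref{dual} and \eqref{mass}, $\liminf|\langle V_n,\zeta_n\rangle|\geq1$.

If $\zeta_n'$ is attached to another focus $(t',x')$, then
$\langle\zeta_n,\zeta_n'\rangle\to0$, as we see by computing at the time
$t_n'$. If $t=t'$, the energies of the two waves concentrate at the
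distinct points $x$ and $x'$, by finite speed of propagation. If
$t\neq t'$, we use that $\Delta m_\alpha$ is a measure of mass
$O(\alpha^{-1/2})$. By the dispersive estimate for the wave equation
\cite{GV}, the part of $\zeta_n(t_n')$ at frequency $2^i\geq1$ is
$O\big((2^i|t_n-t_n'|)^{-1/2}\big)$ in $L^\infty$. The low frequencies are
controlled by $\|m_{\alpha_n}\|_{L^2}$. So $\zeta_n(t_n')$ is bounded in
$L^\infty$, and \eqref{dual} gives the claim.

Since $\langle V_n,V_n\rangle\leq E(u_n)$, Bessel's inequality shows that
no subsequence has more than $\limsup E(u_n)$ foci. We extract a
subsequence with the largest possible number of foci, and call them
$(t^j,x^j)$, $1\leq j\leq J$. If a compact set $A$ contains none of them,
then $\Lambda(v_n;A)<1$, for otherwise a further subsequence would have an
additional focus in $A$. By \eqref{Lambda}, $\Lambda(u_n;A)<1$. Outside a
neighborhood of the foci, the supports are covered, up to a null set, by
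finitely many cones $\cC$ whose closures contain no focus. Part a) now
follows from \eqref{cv}.

For b), choose a neighborhood ${\mathcal O}$ of the foci such that the
compact set $A-\ov{\mathcal O}$ does not meet the cone $\{t=|x|\}$. We
split the source in \eqref{wn} into its parts outside and inside
${\mathcal O}$. The contribution of the first part tends to zero in
energy, by a) and \eqref{stri}. The second part tends to zero in $L^1$,
and the retarded fundamental solution of $\square+1$ is smooth away from
$\{t=|x|\}$. Its contribution therefore tends to zero uniformly on $A$,
together with its derivatives.
\end{proof}

\section{Appendix}

\subsection{Appendix A: The reflection map}

\begin{proof}[Proof of Proposition \ref{Gamma}]
We begin with b), for any two pairs satisfying (i) and (ii); this also
gives uniqueness. Let $M=\sup_{[0,S]}|\psi_1-\psi_2|$. If $k_1-k_2$
exceeds $M$ on $[0,S]$, there is an interval $]a,b]\subset[0,S]$ on which
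$k_1-k_2>M$, with equality at $a$. On it we have
$-\sqrt s\leq\Psi_1<\Psi_2\leq\sqrt s$. So $k_1$ is nonincreasing and $k_2$
is nondecreasing there, which is absurd. We conclude by exchanging the
indices.

For existence, \eqref{small-o} provides $a_0>0$ such that
$|\psi(s)|<\sqrt s$ on $]0,a_0]$. We set $k=0$ up to $a_0$ and proceed by
induction. For even $i$ we put
$$k(s)=\max\Big(k(a_i),\ \max_{a_i\leq\sigma\leq s}\big(\psi(\sigma)-\sqrt\sigma\big)\Big)$$
until the first point $a_{i+1}$ at which $\Psi=\psi-k$ equals $-\sqrt s$.
For odd $i$ we put
$$k(s)=\min\Big(k(a_i),\ \min_{a_i\leq\sigma\leq s}\big(\psi(\sigma)+\sqrt\sigma\big)\Big)$$
until the first point $a_{i+1}$ at which $\Psi$ equals $\sqrt s$. Since $k$
is constant between contacts, the oscillation of $\psi$ on a bounded
interval $[a_i,a_{i+1}]$, $i\geq1$, is at least $2\sqrt{a_0}$. Hence the
points $a_i$ do not accumulate. We obtain a locally absolutely continuous
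function $\Psi$ satisfying (i) and (ii).

Where $|\Psi|<\sqrt s$ we have $k'=0$. Almost everywhere on
$\{\Psi=\sqrt s\}$ we have $\Psi'=1/(2\sqrt s)>0$ and $k'\geq0$, and the
signs are reversed on $\{\Psi=-\sqrt s\}$. This gives
$|\Psi'|+|k'|=|\psi'|$, so that $\Psi\in\cP$. By \eqref{small-o} there is
no contact for large $s$, which proves a). Part c) follows from
uniqueness. Finally, if $[\psi]\leq1$ then $\Psi=\psi$ satisfies (i) and
(ii). If $[\psi]>1$, then $k\not\equiv0$, so a contact occurs and
$[\Psi]=1$. This is d).
\end{proof}

\subsection{Appendix B: An anisotropic Trudinger-Moser inequality}

The following lemma is a variant on the disc of the inequality used in
\cite{St2}.

\begin{lem}\label{aniso}
For all $p,E_0>0$ there is $\eta\in\,]0,1]$ such that every
$h\in H^1(D_1)$ with
$$
\int_{D_1}|\nabla h|^2\leq E_0,\qquad
\int_{D_1}\Big(h^2+(1-r^2)h_r^2+\frac{h_\vartheta^2}{r^2}\Big)\leq\eta
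$$
satisfies $\int_{D_1}\e^{ph^2}\leq C$, where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Moser's inequality \cite{Mo} states that
$\int_\Omega\exp(4\pi w^2/\|\nabla w\|_{L^2}^2)\leq C|\Omega|$ for bounded
open sets $\Omega\subset\R^2$ and $w\in H_0^1(\Omega)\setminus\{0\}$.
Optimizing over the area preserving maps
$(y_1,y_2)\mapsto(\lambda y_1,y_2/\lambda)$, we get
\begin{equation}\label{moser}
\int_\Omega\exp\Big(\frac{2\pi w^2}{\|\partial_1w\|_{L^2}\|\partial_2w\|_{L^2}}\Big)\leq C|\Omega|.
\end{equation}
To treat $D_{1/2}$, we multiply $h$ by a cut-off supported in $D_{3/4}$.
The product $w$ satisfies $\|\nabla w\|_{L^2}^2\leq C\eta$. To treat the
rest of the disc, we view $h$ as a function of $(r,\vartheta)$ and extend
it evenly across $r=1$. We then multiply it by a fixed cut-off, equal to
$1$ on $[1/2,1]\times[0,2\pi]$ and compactly supported in
$]1/4,7/4[\,\times\R$. The product $w$ satisfies
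$\|w_\vartheta\|_{L^2}^2\leq C\eta$ and $\|w_r\|_{L^2}^2\leq C(E_0+1)$. In
both cases \eqref{moser} gives the result as soon as
$Cp\sqrt{\eta(E_0+1)}\leq2\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} Adimurthi and C. Tintarev, \emph{On compactness in the
Trudinger-Moser inequality}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 13
(2014), 399--416.

\bibitem{BG} H. Bahouri and P. G\'erard, \emph{High frequency
approximation of solutions to critical nonlinear wave equations}, Amer. J.
Math. 121 (1999), 131--175.

\bibitem{BMM} H. Bahouri, M. Majdoub and N. Masmoudi, \emph{On the lack of
compactness in the 2D critical Sobolev embedding}, J. Funct. Anal. 260
(2011), 208--252.

\bibitem{BMM2} H. Bahouri, M. Majdoub and N. Masmoudi, \emph{Lack of
compactness in the 2D critical Sobolev embedding, the general case}, J.
Math. Pures Appl. 101 (2014), 415--457.

\bibitem{BZ} I. Ben Ayed and M. K. Zghal, \emph{Description of the lack of
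compactness in Orlicz spaces and applications}, Differential Integral
Equations 28 (2015).

\bibitem{BKR} K. Burdzy, W. Kang and K. Ramanan, \emph{The Skorokhod
problem in a time-dependent interval}, Stochastic Process. Appl. 119
(2009), 428--452.

\bibitem{DM} D. Draouil and M. Majdoub, \emph{Well-posedness and
linearization for a semilinear wave equation with spatially growing
nonlinearity}, arXiv:2409.08594.

\bibitem{Ge} P. G\'erard, \emph{Oscillations and concentration effects in
semilinear dispersive wave equations}, J. Funct. Anal. 141 (1996), 60--98.

\bibitem{GV} J. Ginibre and G. Velo, \emph{Generalized Strichartz
inequalities for the wave equation}, J. Funct. Anal. 133 (1995), 50--68.

\bibitem{IMM1} S. Ibrahim, M. Majdoub and N. Masmoudi, \emph{Global
solutions for a semilinear, two-dimensional Klein-Gordon equation with
exponential-type nonlinearity}, Comm. Pure Appl. Math. 59 (2006),
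1639--1658.

\bibitem{IMM2} S. Ibrahim, M. Majdoub and N. Masmoudi, \emph{Well- and
ill-posedness issues for energy supercritical waves}, Anal. PDE 4 (2011),
341--367.

\bibitem{IMMN} S. Ibrahim, M. Majdoub, N. Masmoudi and K. Nakanishi,
\emph{Scattering for the two-dimensional energy-critical wave equation},
Duke Math. J. 150 (2009), 287--329.

\bibitem{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness,
scattering and blow-up for the energy-critical focusing non-linear wave
equation}, Acta Math. 201 (2008), 147--212.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle
in the calculus of variations. The limit case, I}, Rev. Mat.
Iberoamericana 1 (1985), 145--201.

\bibitem{Mor} J.-J. Moreau, \emph{Evolution problem associated with a
moving convex set in a Hilbert space}, J. Differential Equations 26
(1977), 347--374.

\bibitem{Mo} J. Moser, \emph{A sharp form of an inequality by N.
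Trudinger}, Indiana Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{NO} M. Nakamura and T. Ozawa, \emph{Global solutions in the
critical Sobolev space for the wave equations with nonlinearity of
exponential growth}, Math. Z. 231 (1999), 479--487.

\bibitem{Ruf} B. Ruf, \emph{A sharp Trudinger-Moser type inequality for
unbounded domains in $\R^2$}, J. Funct. Anal. 219 (2005), 340--367.

\bibitem{SS} M. Sack and M. Struwe, \emph{Scattering for a critical
nonlinear wave equation in two space dimensions}, Math. Ann. 365 (2016),
969--985.

\bibitem{Sk} A. V. Skorokhod, \emph{Stochastic equations for diffusion
processes in a bounded region}, Theory Probab. Appl. 6 (1961), 264--274.

\bibitem{Str} W. A. Strauss, \emph{On weak solutions of semi-linear
hyperbolic equations}, An. Acad. Brasil. Ci. 42 (1970), 645--651.

\bibitem{St1} M. Struwe, \emph{Global well-posedness of the Cauchy problem
for a super-critical nonlinear wave equation in two space dimensions},
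Math. Ann. 350 (2011), 707--719.

\bibitem{St2} M. Struwe, \emph{The critical nonlinear wave equation in two
space dimensions}, J. Eur. Math. Soc. 15 (2013), 1805--1823.

\end{thebibliography}

\end{document}
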